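# The Drinfeld centre of an orbifold, computed on stalks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinich proved that the Drinfeld centre of the category of $\mathcal O$-modules on a smooth or complex orbifold is the category of $\mathcal O$-modules on its inertia orbifold. We give a short direct proof. The inverse functor is defined globally, as the image of one idempotent, so nothing has to be glued. Two appendices treat the variant for coherent sheaves, which holds for effective orbifolds and global quotients but fails in general.

## 1. Introduction

Let $\mathcal X$ be a $C^\infty$ or complex orbifold, that is, a stack presented by a proper étale groupoid. It need not be effective or compact. Write $I\mathcal X$ for its inertia orbifold, $\mathrm{Sh}$ for the category of all sheaves of $\mathcal O$-modules, and $Z$ for the Drinfeld centre (or double) of a monoidal category [JS].

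**Theorem 1** (Hinich [H]). *The canonical functor $\Theta:\mathrm{Sh}(I\mathcal X)\to Z(\mathrm{Sh}(\mathcal X))$ is an equivalence.*

### Previous work

For a finite group acting on a point, this is the classical description of the centre by Yetter–Drinfeld modules. It is proved by evaluating a half-braiding on the regular representation [K, Ch. XIII]. Extensions to bialgebroids and to rigid tensor categories can be found in [Sc] and [ES, §2.2].

Ben-Zvi, Francis and Nadler [BFN] proved a derived analogue for quasi-coherent sheaves on perfect stacks, using $\infty$-categories. Their setting is algebraic and does not include arbitrary $\mathcal O$-modules on smooth or analytic orbifolds.

The only proof of Theorem 1 that I know in its stated generality is Hinich's. It has three parts.

1. It treats quotients of smooth or Stein manifolds by finite groups, using the regular representation, a theorem of Malgrange, and global generation on Stein manifolds [H, §§4–5].
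2. It constructs a category of charts and a bifibred category of sheaves over it [H, §6].
3. It defines Drinfeld doubles of monoidal categories over a base category and proves a descent theorem for them [H, §7].

### What is new

We keep the idea of testing on a regular representation, and the relations in Step 2 below are the stalk versions of those in [H, §4]. The change is to use the regular representation $P$ of the *whole groupoid*, together with its subsheaves $P_U$ spanned by the arrows starting in an open set $U$.

Naturality with respect to these subsheaves gives at once a formula for any half-braiding on any stalk. This makes parts 2 and 3 unnecessary. Since we work with germs, the analytic input of part 1 reduces to the fundamental theorem of calculus. One argument covers the smooth and complex cases. It is given in full in §§2–3.

Hinich also remarks, without a separate proof, that in the complex case one can use coherent sheaves instead. His gluing argument uses direct images under open embeddings, which do not preserve coherence. The remark in fact needs a qualification.

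**Theorem 2.** *Let $\mathcal X$ be a complex orbifold.*

*(a) $\Theta$ identifies $\mathrm{Coh}(I\mathcal X)$ with the full subcategory of $Z(\mathrm{Sh}(\mathcal X))$ of objects whose underlying sheaf is coherent.*

*(b) Suppose $\mathcal X$ has a vector bundle on whose fibres the isotropy groups act faithfully. Then $\Theta:\mathrm{Coh}(I\mathcal X)\to Z(\mathrm{Coh}(\mathcal X))$ is an equivalence. This applies to all effective orbifolds and all quotients of manifolds by finite groups.*

*(c) There is a non-effective $\mathcal X$ for which $\mathrm{Coh}(I\mathcal X)$ and $Z(\mathrm{Coh}(\mathcal X))$ are not equivalent.*

Theorem 2 is proved in the appendices. They are not used in the proof of Theorem 1.

## 2. The functor $\Theta$

### Groupoids and sheaves

Present $\mathcal X$ by an étale groupoid $s,t:\Gamma\to X$ of Hausdorff manifolds, with $(s,t):\Gamma\to X\times X$ proper. For an arrow $k:x\to y$, let $\tilde k$ be the local section of $t$ through $k$. The arrow acts on germs of functions by
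$$\mathcal O_x\to\mathcal O_y,\qquad a\mapsto ka=a\circ s\circ\tilde k .$$

Put $I=\{g\in\Gamma: s(g)=t(g)\}$ and $\pi=t|_I:I\to X$. The map $\pi$ is proper, and its fibre over $x$ is the finite isotropy group $G_x$. The inertia orbifold is presented by the conjugation action of $\Gamma$ on $I$.

We use the usual description of sheaves on an orbifold as equivariant sheaves [MP, M].

- An object of $\mathrm{Sh}(\mathcal X)$ is an $\mathcal O_X$-module $N$ with a continuous semilinear action $k:N_x\to N_y$ of the arrows $k:x\to y$.
- An object of $\mathrm{Sh}(I\mathcal X)$ is an $\mathcal O_I$-module $E$ with a continuous semilinear action $k:E_g\to E_{kgk^{-1}}$.

Continuity refers to the étale spaces. Tensor products are taken over $\mathcal O$, with the diagonal action.

**Lemma 3.** *$I$ is a submanifold of $\Gamma$. For $g\in G_x$, the map $\pi^*:\mathcal O_x\to\mathcal O_{I,g}$ is onto, and its kernel is generated by the germs $ga-a$, $a\in\mathcal O_x$.*

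*Proof.* Near $g$, the map $t$ identifies $I$ with the fixed set of $\varphi=s\circ\tilde g$. The germ of $\varphi$ at $x$ has finite order $r$. Take coordinates centred at $x$ and put $L=d\varphi_x$. The map $\psi=\frac1r\sum_{j<r}L^{-j}\varphi^j$ has derivative $1$ at $x$ and satisfies $\psi\varphi=L\psi$. So we may assume that $\varphi$ is linear.

Choose a basis $u_1,\dots,u_p$ of the space of forms $g\ell-\ell$, with $\ell$ linear, and complete it to linear coordinates $(u,v)$. The fixed set is the subspace $u=0$. Every $ga-a$ vanishes on it. Conversely, a germ $f$ vanishing on it equals $\sum_i u_i\int_0^1(\partial_{u_i}f)(\theta u,v)\,d\theta$. ∎

Since $\pi$ is proper and $\Gamma$ is Hausdorff, each $x$ has a neighbourhood $U$ such that the sets $\tilde g(U)$, $g\in G_x$, are disjoint and cover $\pi^{-1}(U)$. Thus $\pi$ is locally a finite disjoint union of closed embeddings, and
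$$(\pi_*E)_x=\bigoplus_{g\in G_x}E_g. \tag{1}$$

### The centre

Composing a half-braiding $M\otimes N\to N\otimes M$ with the symmetry, we regard an object of $Z(\mathrm{Sh}(\mathcal X))$ as a sheaf $M$ with automorphisms $\tau_N$ of $M\otimes N$, natural in $N$, such that
$$\tau_{\mathcal O}=1,\qquad \tau_{N\otimes N'}=\tau_{N'}^{13}\,\tau_N^{12}. \tag{2}$$
The superscripts indicate factors of $M\otimes N\otimes N'$. Morphisms are the maps in $\mathrm{Sh}(\mathcal X)$ that commute with $\tau$.

For $E\in\mathrm{Sh}(I\mathcal X)$, the natural map $\pi_*E\otimes N\to\pi_*(E\otimes\pi^*N)$ is an isomorphism by (1). The sheaf $\pi^*N$ has a tautological automorphism, which acts by $g$ at the point $g$. It induces an automorphism $\tau_N$ of $\pi_*E\otimes N$, given on stalks by
$$\tau_N(m\otimes n)=m\otimes gn\qquad(g\in G_x,\ m\in E_g,\ n\in N_x). \tag{3}$$
This is natural in $N$ and satisfies (2). Hinich's functor is $\Theta(E)=(\pi_*E,\tau)$.

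## 3. Proof of Theorem 1

For an open set $U\subset X$, let $P_U$ be the free $\mathcal O_X$-module on the sheaf of sets whose étale space is $t:s^{-1}(U)\to X$. Its stalks are
$$(P_U)_x=\bigoplus_{g:\,u\to x,\ u\in U}\mathcal O_x\,[g].$$
The action $k[g]=[kg]$ makes it an object of $\mathrm{Sh}(\mathcal X)$. It is a subobject of $P:=P_X$.

For $N\in\mathrm{Sh}(\mathcal X)$, any section $n$ of the $\mathcal O_X$-module $N$ over $U$ defines a morphism
$$\hat n:P_U\to N,\qquad [g]\mapsto g\,n_{s(g)},$$
because the action on $N$ is continuous.

Fix an object $(M,\tau)$ of the centre.

### Step 1. A formula for $\tau$

For the arrows $g$ with target $x$, define $\mathcal O_x$-linear maps $e_g:M_x\to M_x$ by
$$\tau_P(m\otimes[1_x])=\sum_{t(g)=x}e_g(m)\otimes[g]. \tag{4}$$

Let $U$ be an open neighbourhood of $x$. Then $(M\otimes P_U)_x$ is the direct summand of $(M\otimes P)_x$ indexed by the arrows with source in $U$, and it contains $m\otimes[1_x]$. By naturality, $\tau_P$ restricts to $\tau_{P_U}$ on this summand. So $e_g=0$ unless $s(g)\in U$. Since $U$ is arbitrary, only elements of $G_x$ contribute to (4).

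Now represent a germ $n\in N_x$ by a section over some $U$. Naturality with respect to $\hat n$ gives
$$\boxed{\ \tau_N(m\otimes n)=\sum_{g\in G_x}e_g(m)\otimes gn\ } \tag{5}$$
for every sheaf $N$.

The maps $e_g$ depend continuously on $g\in I$. Indeed, for a local section $m$ of $M$, the equality of germs (4) extends to a neighbourhood of $x$:
$$\tau_P(m\otimes[1])=\sum_{g\in G_x}m_g\otimes[\tilde g]$$
for some local sections $m_g$ of $M$. For $y$ near $x$ the arrows $\tilde g(y)$ are distinct, so $e_{\tilde g(y)}(m_y)=(m_g)_y$.

Hence the $e_g$ are the stalks of an endomorphism $e$ of the sheaf $\pi^{-1}M$ on $I$.

### Step 2. The relations

For $g,h\in G_x$, $a\in\mathcal O_x$ and $k:x\to y$, we claim that
$$\sum_{g\in G_x} e_g=1,\qquad e_he_g=\delta_{gh}\,e_g,\qquad (ga-a)\,e_g=0,\qquad k\,e_g=e_{kgk^{-1}}\,k. \tag{6}$$

The first relation is (5) for $N=\mathcal O$ and $n=1$.

For the others, put $w=[1_x]\in P_x$. Use (5) to expand the product rule (2) on $m\otimes w\otimes w$, the linearity $\tau(m\otimes aw)=a\,\tau(m\otimes w)$, and the equivariance $k\,\tau(m\otimes w)=\tau(km\otimes kw)$. This gives
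$$
\begin{aligned}
\sum_g e_g(m)\otimes gw\otimes gw&=\sum_{g,h}e_he_g(m)\otimes gw\otimes hw,\\
\sum_g (ga)\,e_g(m)\otimes gw&=\sum_g a\,e_g(m)\otimes gw,\\
\sum_g k\,e_g(m)\otimes kgw&=\sum_g e_{kgk^{-1}}(km)\otimes kgw .
\end{aligned}
$$
The germs $gw$, $g\in G_x$, are part of a basis of the stalk. Comparing coefficients gives (6).

Comparing coefficients also shows that (5) determines the $e_g$ uniquely, and that morphisms in the centre commute with them.

### Step 3. The inverse functor

Define
$$\Psi(M,\tau)=\operatorname{im}\bigl(e:\pi^{-1}M\to\pi^{-1}M\bigr).$$
This is a sheaf on $I$ with stalk $e_gM_x$ at $g\in G_x$. It is an $\mathcal O_I$-module by Lemma 3 and the third relation in (6). It is equivariant by the fourth relation. So $\Psi$ is a functor $Z(\mathrm{Sh}(\mathcal X))\to\mathrm{Sh}(I\mathcal X)$.

The equivariant map $e:\pi^{-1}M\to\Psi(M,\tau)$ is adjoint to a natural map $M\to\pi_*\Psi(M,\tau)$. By (1), its stalk at $x$ is
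$$M_x\to\bigoplus_{g\in G_x}e_gM_x,\qquad m\mapsto(e_g(m))_g .$$
This is bijective by the first two relations in (6), and it carries (5) to (3). Hence $\Theta\Psi\cong\mathrm{id}$.

Conversely, let $(M,\tau)=\Theta(E)$. By (3) and uniqueness, $e_g$ is the projection of (1) onto $E_g$. So the counit $\pi^{-1}\pi_*E\to E$ restricts to a natural isomorphism $\Psi\Theta(E)\to E$. This proves Theorem 1. ∎

## Appendix A. Proof of Theorem 2(a) and (b)

Since $\pi$ is locally a finite disjoint union of closed embeddings, $E$ is coherent if and only if $\pi_*E$ is. So (a) follows from Theorem 1.

For (b), let $V$ be a bundle as in the statement. On an effective orbifold the tangent bundle will do, by the linearization in Lemma 3. On a quotient by a finite group, use the regular representation.

Let $(M,\tau)\in Z(\mathrm{Coh}(\mathcal X))$. The sheaves $P_U$ need not be coherent, so we must replace Step 1. Fix $x\in X$.

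*Formula (5) modulo $\mathfrak m_x^r$.* The orbit of $x$ is closed and discrete, by properness. Let $\mathfrak a$ be its ideal sheaf. Let $Q_r$ be the coherent equivariant sheaf supported on the orbit with stalks
$$(Q_r)_y=\bigoplus_{g:\,x\to y}(\mathcal O_y/\mathfrak m_y^r)[g].$$
Define $e_g^{(r)}:M_x\to M_x/\mathfrak m_x^rM_x$ by (4), with $Q_r$ in place of $P$. If $N$ is coherent, each $n\in N_x$ gives a morphism $Q_r\to N/\mathfrak a^rN$, $[g]\mapsto gn$. Naturality for this map and for $N\to N/\mathfrak a^rN$ gives
$$\tau_N(m\otimes n)\equiv\sum_{g\in G_x}e^{(r)}_g(m)\otimes gn\pmod{\mathfrak m_x^r}. \tag{7}$$

*The exact formula.* In the fibre of $V$ at $x$, choose a vector $v$ with trivial stabilizer and a linear form $\ell$ separating the points $gv$. Put $W=\bigoplus_{0\le j<|G_x|}V^{\otimes j}$, and let $w\in W_x$ be a germ with value $(v^{\otimes j})_j$.

The Vandermonde matrix $(\ell(gv)^j)$ is invertible, so the germs $gw$ are part of a basis of $W_x$. Choose $\lambda_g\in W_x^\vee$ with $\lambda_g(hw)=\delta_{gh}$, and set
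$$e_g(m)=(1\otimes\lambda_g)\,\tau_W(m\otimes w). \tag{8}$$
By (7), $e_g$ reduces to $e_g^{(r)}$ for every $r$. Krull's intersection theorem, applied to the finitely generated module $M_x\otimes N_x$, now gives (5) for all coherent $N$.

*Continuity.* Extend $w$ and the $\lambda_g$ to a neighbourhood of $x$. For $y$ near $x$ we still have $\lambda_g\bigl(\tilde h(y)\,w_{s\tilde h(y)}\bigr)=\delta_{gh}$, and each element of $G_y$ is $\tilde h(y)$ for exactly one $h\in G_x$. Apply $1\otimes\lambda_g$ to (5) at $y$, with $n=w_y$. This shows that, whenever $\tilde g(y)\in I$, the map $e_{\tilde g(y)}$ is the stalk at $y$ of the sheaf map (8). So the $e_g$ again form an endomorphism of $\pi^{-1}M$.

Steps 2 and 3 now apply unchanged, with $w\in W_x$ in place of $[1_x]\in P_x$. The sheaf $\Psi(M,\tau)$ is coherent because its direct image is $M$. ∎

## Appendix B. Proof of Theorem 2(c)

We construct a $\{\pm1\}$-gerbe with very few coherent sheaves. The construction uses two published extension theorems.

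**(R)** (Shiffman [Sh], Alexander [A], Becker [B].) Let $U\subset\mathbb C^n$ be open and invariant under complex conjugation. If $D$ is a conjugation-invariant analytic subset of $U\setminus\mathbb R^n$ of pure positive dimension, then its closure in $U$ is analytic.

**(E)** (Siu; see [ASW, Theorems 1.2 and 3.3].) Let $\Omega$ be a Stein manifold of dimension at least $3$. Let $C\subset\Omega$ be compact and holomorphically convex, with connected complement. Every holomorphic vector bundle on $\Omega\setminus C$ extends to $\Omega\setminus\Sigma$ for some finite $\Sigma\subset C$. For any holomorphic vector bundle on such an $\Omega\setminus\Sigma$, sections over $\Omega\setminus C$ extend uniquely to $\Omega\setminus\Sigma$.

### The example

Let $A$ be a real $3\times3$ matrix whose entries are algebraically independent over $\mathbb Q$, and put
$$T=\mathbb C^3/(\mathbb Z^3+iA\mathbb Z^3).$$
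Complex conjugation induces an involution $\sigma$ of $T$. Its fixed set $K$ consists of the eight real tori on which $\operatorname{Im}z\in\frac12A\mathbb Z^3$. Put $Y=T\setminus K$.

Let $\alpha\in H^2(Y,\mathbb Z/2)$ be dual to the closed submanifold of $Y$ on which $\operatorname{Im}z$ lies in the open segment from $0$ to half the first column of $A$. A small sphere $S=\{iy:y\in\mathbb R^3,\ |y|=\rho\}$ meets this submanifold once, transversally. So $\alpha(S)\ne0$.

Let $\mathcal X$ be the $\{\pm1\}$-gerbe over $Y$ with class $\alpha$. Explicitly, take a countable good cover $(U_i)$ of $Y$. The objects are $\coprod U_i$, the arrows are $\coprod(U_i\cap U_j)\times\{\pm1\}$, and composition is twisted by a Čech cocycle for $\alpha$.

Every sheaf on $\mathcal X$ splits as $N^+\oplus N^-$ according to the action of $-1$.

**Claim 1.** *Every proper analytic subset of $Y$ is discrete.*

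*Proof.* Suppose $D\subset Y$ is analytic of pure dimension $1$ or $2$. By (R), the closure of $D\cup\sigma D$ is a curve or surface in $T$. Since $T$ is Kähler, its class is nonzero.

This class is an integral alternating form for a surface, and an integral bivector for a curve. In both cases it is invariant under multiplication by $i$ on $\mathbb C^3$. Write its matrix in the lattice basis as
$$\begin{pmatrix}B_1&B_2\\-B_2^{\mathsf T}&B_3\end{pmatrix}.$$
For a surface, invariance says that $B_3=A^{\mathsf T}B_1A$ and that $A^{\mathsf T}B_2$ is symmetric. For a curve, it says that $B_1=AB_3A^{\mathsf T}$ and that $B_2A^{\mathsf T}$ is symmetric.

By algebraic independence, these identities remain true with any matrix in place of $A$. This forces $B_1=B_2=B_3=0$, a contradiction. ∎

**Claim 2.** *If $N$ is coherent, then $N^-$ has discrete support.*

*Proof.* By Claim 1, $N^-$ is locally free, of some rank $r$, outside a closed discrete subset of $Y$. Suppose $r>0$. Choose small $0<a<b$ such that the shell $\Omega'=\{a<|\operatorname{Im}z|<b\}/\mathbb Z^3$ misses this subset. Then (E) applies to
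$$\Omega=\{|\operatorname{Im}z|<b\}/\mathbb Z^3,\qquad C=\Omega\setminus\Omega'.$$

The sheaf $\mathcal A=\mathcal End(N^-)$ descends to an Azumaya algebra of degree $r$ on $\Omega'$. Its class in $H^2(\Omega',\mathcal O^*)$ is the image of $\alpha$.

By (E), the bundle $\mathcal A$ extends to some $\Omega\setminus\Sigma$. So do its unit, its multiplication, and the inverse of the isomorphism $\mathcal A\otimes\mathcal A^{\mathrm{op}}\to\mathcal End(\mathcal A)$. The identities among these maps persist, by uniqueness of extension. The extension is therefore an Azumaya algebra.

Its class comes from $H^2(\Omega\setminus\Sigma,\mu_r)=H^2(\Omega,\mu_r)$. This torsion group maps to zero in
$$H^2(\Omega,\mathcal O^*)\cong H^3(\Omega,\mathbb Z)\cong\mathbb Z.$$
Here we use that $\Omega$ is Stein and retracts onto a real $3$-torus. Hence $\alpha$ maps to zero in $H^2(\Omega',\mathcal O^*)$.

By the Kummer sequence, $\alpha|_{\Omega'}=c_1(\mathcal L)\bmod2$ for a holomorphic line bundle $\mathcal L$ on $\Omega'$. By (E), $\mathcal L$ extends to the complement of a finite set in $\Omega$. In that complement the sphere $S$, taken with $a<\rho<b$, is null-homologous. So $\alpha(S)=0$, a contradiction. ∎

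### Conclusion

Let $\varepsilon:Y\to\{\pm1\}$ be an arbitrary function. For a coherent sheaf $N$, let $\tau^\varepsilon_N$ act on the stalks over $y$ by the isotropy element $\varepsilon(y)$. This is a map of sheaves, because it is the identity on $N^+$ and $N^-$ has closed discrete support. It is natural in $N$ and compatible with tensor products. So $(\mathcal O,\tau^\varepsilon)$ is an object of $Z(\mathrm{Coh}(\mathcal X))$.

These objects are pairwise non-isomorphic, since the skyscraper sheaf at $y$ carrying the sign representation detects $\varepsilon(y)$. Thus $Z(\mathrm{Coh}(\mathcal X))$ has at least $2^{\mathfrak c}$ isomorphism classes, where $\mathfrak c=|\mathbb R|$.

On the other hand, a coherent sheaf on $I\mathcal X$ is specified by countably many local presentations and gluing maps. Each is a matrix of holomorphic functions on a member of a fixed countable basis of open sets. So $\mathrm{Coh}(I\mathcal X)$ has at most $\mathfrak c$ isomorphism classes, and the two categories are not equivalent. ∎
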